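\documentclass[12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Do}{\mathbb D^\circ}
\newcommand{\J}{\mathbb J}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathscr F}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
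\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Yang--Mills--Higgs fields from local measurements]
{Yang--Mills--Higgs fields from active local measurements: arbitrary
representations and curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that active measurements near a timelike segment in Minkowski space
$\R^{1+n}$, $n\ge3$, determine a Yang--Mills--Higgs field up to gauge in the
causal diamond of the segment. This holds for every compact connected structure
group, every Higgs representation and every invariant analytic potential, and
so removes all the non-degeneracy conditions from a theorem of Chen, Lassas,
Oksanen and Paternain. On any globally hyperbolic spacetime of these dimensions,
the data determine the field up to a possibly multivalued gauge transformation
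and free fields that decouple from the system. In Minkowski space we also
recover spinor fields in arbitrary representations, including right-handed
neutrinos. The proofs use a pole in the interaction of three waves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview}

This paper solves, for all compact connected gauge groups and all Higgs
representations, the inverse problem studied by Chen, Lassas, Oksanen and
Paternain in \cite{CLOP3}. An observer disturbs an unknown solution of the
Yang--Mills--Higgs equations near a world line, records the response there, and
wants to find the solution throughout the causal diamond of the world line. The
method of \cite{CLOP3} relies on sources in the centre of the Lie algebra. We
use a mechanism that is available to every charged field. When three waves
interact, the exchange of a gauge wave produces a pole in the amplitude, and the
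residue is a definite quadratic expression in the currents. Neutral fields are
reached by a second argument, in which perturbed solutions serve as new
backgrounds.

\subsection{The Yang--Mills--Higgs equations}
The following objects are fixed and known:
\begin{itemize}
\item a globally hyperbolic Lorentzian manifold $(M,g)$ of dimension $1+n$,
$n\ge3$, and signature $(-,+,\dots,+)$;
\item a compact connected group $G$ of unitary matrices, with an
$\Ad$-invariant inner product on its Lie algebra $\g$;
\item an orthogonal representation $\rho$ of $G$ on a finite dimensional real
Euclidean space $\W$, whose subspace of fixed vectors is denoted by $\W^G$;
\item a smooth $G$-invariant potential $\V:\W\to\R$.
\end{itemize}
Unitary representations are included by taking the real part of the Hermitian
product. All pairings induced by $g$ and by the inner products are written
$\ip{\cdot}{\cdot}$. Define $\J_\rho:\W\times\W\to\g$ by
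\[
\ip{\J_\rho(b,b')}{X}=\ip{b}{\rho_*(X)b'},\qquad X\in\g.
\]
This form is antisymmetric and equivariant, and its values are orthogonal to
$\Ker\rho_*$. As $G$ is connected,
\begin{equation}\label{eq:kerJ}
\J_\rho(\cdot,b)=0\quad\Longleftrightarrow\quad b\in\W^G.
\end{equation}
Thus $\rho$ is fully charged in the sense of \cite{CLOP3} exactly when
$\W^G=\{0\}$.

A field is a pair $(A,\Phi)$ consisting of a $\g$-valued one-form and a
$\W$-valued function. We write $F_A=dA+\frac12[A,A]$, $D_A=d+[A,\cdot]$ and
$d_A=d+\rho_*(A)$. Stars denote formal adjoints, and
$\Box=d^*d=-\nabla^\alpha\nabla_\alpha$ on functions. The Lagrangian
\begin{equation}\label{eq:lag}
\tfrac14\ip{(F_A)_{\alpha\beta}}{(F_A)^{\alpha\beta}}
+\tfrac12\ip{d_A\Phi}{d_A\Phi}+\V(\Phi)
\end{equation}
has the Euler--Lagrange operator
\[
\E(A,\Phi)=\bigl(D_A^*F_A+\J_\rho(d_A\Phi,\Phi),\
d_A^*d_A\Phi+\nabla\V(\Phi)\bigr).
\]
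The Yang--Mills--Higgs equations are $\E(A,\Phi)=0$. They are invariant under
the action
\[
(A,\Phi)\cdot U=(U^{-1}dU+U^{-1}AU,\ \rho(U^{-1})\Phi)
\]
of $G$-valued functions. The equations of \cite{CLOP3} correspond to the
Mexican hat potential $\V(b)=\frac14|b|^4-\frac12|b|^2$. Our only assumption on
$G$, $\rho$ and $\V$ is that
\begin{equation}\label{eq:H}
\text{$\V$ is real analytic, or $\W^G=\{0\}$.}\tag{H}
\end{equation}
For a polynomial potential this is no restriction on $G$ or $\rho$.

\subsection{The inverse problem}
Let $\mu$ be a smooth future pointing timelike curve from $p$ to $q$, end
points included. With the usual notation for causal and chronological futures
and pasts, put
\[
\D=J^+(p)\cap J^-(q),\qquad \Do=I^+(p)\cap I^-(q),\qquad
\p^-\D=\D\setminus I^+(p).
\]
The measurement set $\mho$ is the intersection of $\Do$ with an open
neighbourhood of $\mu$. By the \emph{Minkowski setting} we mean the case where
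$M=\R^{1+n}$, $\mu$ is the segment from $p=(-1,0)$ to $q=(1,0)$, and
\[
\D=\{(t,x):|t|+|x|\le1\},\qquad \mho=\{(t,x)\in\Do:|x|<\varepsilon_0\}.
\]

Smooth objects on $\D$ are restrictions of smooth objects on a neighbourhood of
$\D$. A Yang--Mills--Higgs field is a smooth field on $\D$ with $\E=0$ in
$\Do$. We write $\sim$ for equivalence under the pointed gauge group
$\{U\in C^\infty(\D,G):U(p)=\id\}$. Following \cite{CLOP2,CLOP3}, the data set
of a Yang--Mills--Higgs field is
\[
\mathcal D_{(A,\Phi)}=\left\{(V,\Psi)|_\mho\ \middle|\
\begin{array}{l}
(V,\Psi)\in C^3(\D),\quad \E(V,\Psi)=0\text{ in }\Do\setminus\mho,\\
(V,\Psi)\sim(A,\Phi)\text{ near }\p^-\D
\end{array}\right\}.
\]
As in those papers, the source $\E(V,\Psi)$ may reach the future end of
$\overline\mho$; see also the description of the data in \cite{CLOP4}.

\begin{theorem}\label{thm:flat}
Assume \eqref{eq:H}, and let $(A,\Phi)$ and $(B,\Xi)$ be Yang--Mills--Higgs
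fields in the Minkowski setting. Then
\[
\mathcal D_{(A,\Phi)}\subset\mathcal D_{(B,\Xi)}
\iff \mathcal D_{(A,\Phi)}=\mathcal D_{(B,\Xi)}
\iff (A,\Phi)\sim(B,\Xi)\text{ in }\D.
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{CLOP3} concerns $n=3$ and assumes that the centre $Z(\g)$ is
non-trivial, that $\W^G=\{0\}$, and that $Z(\g)\cap\Ker\rho_*=\{0\}$. None of
the three conditions is needed here. New cases include the Georgi--Glashow
model with $G=SU(2)$ and an adjoint Higgs field, the bosonic sectors of the
$SU(5)$ and $\mathrm{Spin}(10)$ unified theories, and the electroweak model
with additional singlet scalars.
\end{remark}

To state the result for curved spacetimes we need to name the parts of the
theory that do not interact. Let
\[
\pi=\Ad\oplus\rho\quad\text{on}\quad\mathbb E=\g\oplus\W,\qquad
\z=\Ker\pi_*=Z(\g)\cap\Ker\rho_*.
\]

\begin{definition}
A subspace $K\subset\W^G$ is \emph{free} if there is a polynomial $\cU$ of
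degree at most two on $K$ such that
\begin{equation}\label{eq:split}
\V(k+k')=\cU(k)+\V(k'),\qquad k\in K,\ k'\in K^\perp.
\end{equation}
A \emph{multivalued gauge transformation} is a smooth map from the universal
cover of $\Do$ to $G$ whose local branches differ by constant factors in
$\Ker\pi$.
\end{definition}

Constants in $\Ker\pi$ act trivially, so multivalued gauge transformations act
on fields on $\Do$. They are single valued if $\Do$ is simply connected or
$\pi$ is injective.

\begin{theorem}\label{thm:curved}
Assume \eqref{eq:H}, and let $(M,g)$, $\mu$ and $\mho$ be arbitrary. Let
$(A,\Phi)$ and $(B,\Xi)$ be Yang--Mills--Higgs fields with
$\mathcal D_{(A,\Phi)}\subset\mathcal D_{(B,\Xi)}$. Then
\[
(A,\Phi)=(B,\Xi)\cdot U+(\omega,w)\quad\text{in }\Do,
\]
where $U$ is a multivalued gauge transformation, $\omega$ is a $\z$-valued
one-form, $w$ takes values in a free subspace, $(\omega,w)$ vanishes near
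$\mu$, and
\begin{equation}\label{eq:free}
d^*d\omega=0,\qquad \Box w+\cU''w=0.
\end{equation}
In particular, if $\z=\{0\}$ and there is no non-zero free subspace, then
$(A,\Phi)=(B,\Xi)\cdot U$ in $\Do$.
\end{theorem}

\begin{remark}
The Mexican hat potential has no non-zero free subspace. The last assertion
therefore applies to every theory treated in \cite{CLOP3}, and to pure
Yang--Mills theory with a semisimple group. Cut points and conjugate points are
allowed.

The remaining ambiguity is a question about linear equations. Suppose that
$(\omega,w)$ is a solution of \eqref{eq:free} as in the theorem which is smooth
on $\D$ and vanishes on $\mho$. Adding it to a field commutes with the gauge
action and does not change $\E$. Hence $(A,\Phi)$ and $(A,\Phi)+(\omega,w)$
have the same data set. So any failure of unique continuation for
\eqref{eq:free} is inherited by the inverse problem.
\end{remark}

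In the Minkowski setting the method also accommodates fermions. Let $\cS$ be a
finite dimensional Hermitian space with a unitary representation $\varrho$ of
$G$. Let $\sigma^0=\id$, and let $\sigma^1,\dots,\sigma^n$ be Hermitian
operators that commute with $\varrho$ and satisfy
$\sigma^j\sigma^k+\sigma^k\sigma^j=2\delta^{jk}$. We regard $\cS$ as a real
Euclidean space with complex structure $\mathbf i$. A Yukawa coupling is an
equivariant real linear map $Y$ from $\W$ to the symmetric operators on $\cS$.
For an $\cS$-valued function $\chi$, add to \eqref{eq:lag} the term
\begin{equation}\label{eq:dirac}
\tfrac12\bigl\langle\chi,\ \mathbf i\sigma^\alpha
(\p_\alpha+\varrho_*(A_\alpha))\chi+Y(\Phi)\chi\bigr\rangle .
\end{equation}
Gauge transformations act by $\chi\mapsto\varrho(U^{-1})\chi$, and data sets of
triples $(A,\Phi,\chi)$ are defined as before. In the Standard Model, $\cS$ is
the sum of the left and right twisted Weyl spinor spaces, on which the
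$\sigma^j$ act as the Pauli matrices with opposite signs. Up to the
normalization of the terms in the Lagrangian, this is the system studied in
\cite{CLOP4}.

\begin{theorem}\label{thm:spinor}
In the Minkowski setting, assume that $\W^G=\{0\}$ and $\z=\{0\}$, and let
$\varrho$ and $Y$ be arbitrary. Two smooth solutions in $\D$ of the
Euler--Lagrange equations for the sum of \eqref{eq:lag} and \eqref{eq:dirac}
have the same data set if and only if they are equivalent under the pointed
gauge group.
\end{theorem}

\begin{remark}
The main theorem of \cite{CLOP4} assumes that $\z=\{0\}$ and that both $\rho$
and $\varrho$ are hypercharged, meaning that some element of $Z(\g)$ acts
invertibly. For $\rho$ this implies $\W^G=\{0\}$. As pointed out there, the
condition on $\varrho$ rules out right-handed neutrinos.
Theorem~\ref{thm:spinor} covers them, and it covers semisimple groups.
\end{remark}

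\subsection{Outline of the proof}
\begin{itemize}
\item We work throughout in a temporal gauge. There the spatial current and the
Higgs source can be prescribed freely, and the data give a source-to-solution
map.
\item We let three Gaussian beams interact at a point and test against a
fourth. Their covectors span a three dimensional space, and the gauge waves are
polarized normally to it. Gauge waves and Higgs waves then behave as components
of one $\mathbb E$-valued scalar wave.
\item When the incoming directions merge, the amplitude still depends on the
ratio of their separations, and it has poles in this ratio. A residue gives the
broken light ray transform in the representation $\pi$, and hence the
connection modulo $\z$.
\item The same conclusion holds for all small sources, so we may differentiate
it with respect to the source. This gives the Higgs field modulo $\W^G$.
\item The differences of the two perturbed Higgs fields span a subspace
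$K\subset\W^G$. We show that $K$ decouples and that the potential on $K$ is a
polynomial of degree at most four. Subleading amplitudes exclude degrees four
and three, so $K$ is free.
\end{itemize}

\subsection{Comparison with existing literature}
The closest results are those of Chen, Lassas, Oksanen and Paternain, all in
$\R^{1+3}$. They introduced the threefold interaction and the broken
non-abelian light ray transform in \cite{CLOP1}, and treated pure Yang--Mills
fields in \cite{CLOP2}, Higgs fields in \cite{CLOP3} and spinors in
\cite{CLOP4}. They note in \cite{CLOP4} that the proof in \cite{CLOP3}, as
written, needs $\rho$ to be hypercharged. From this series we take the
formulation of the data, the use of the temporal gauge and the pointed gauge
group to compare solutions, the limit of merging directions, and the treatment
of a decoupled abelian factor by Holmgren's theorem.

The use of multiple linearization for wave equations goes back to Kurylev,
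Lassas and Uhlmann \cite{KLU}. Oksanen and Zhang \cite{OZ} recovered the
connection in a cubic wave equation on a globally hyperbolic manifold. There
the connection is a coefficient and has no dynamics of its own.
Lemma~\ref{lem:broken} below is a version of the inversion results in
\cite{CLOP1,OZ}, and we include its short proof.

Feizmohammadi and Oksanen \cite{FO} recovered a zeroth order coefficient from
subleading amplitudes of Gaussian beams along optimal geodesics. Lassas,
Liimatainen, Pohjola and Tyni \cite{LLPT} developed expansions for waves
generated by products of beams, and treated a scalar quadratic equation with an
unknown background. Section~\ref{sec:poly} is a vector valued form of these two
arguments. Analytic nonlinearities in a scalar equation are recovered in
\cite{CLZ}, in the absence of cut points.

The pole that we use is the Coulomb singularity of forward scattering, and our
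choice of polarization is the familiar device of dimensional reduction. Their
use in the inverse problem, and the decoupling argument of
Section~\ref{sec:decouple}, are the new ingredients. We know of no earlier
uniqueness result for this problem on a general globally hyperbolic spacetime,
even without a Higgs field.

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:rays} contains the geometry and the inversion of the
broken light ray transform.
\item Section~\ref{sec:forward} passes from the data to a source-to-solution
map.
\item Section~\ref{sec:lin} constructs the beams and computes their
interaction.
\item Sections~\ref{sec:conn} and \ref{sec:higgs} recover the connection and
the Higgs field, proving Theorems~\ref{thm:flat} and \ref{thm:curved}.
\item Section~\ref{sec:spinor} proves Theorem~\ref{thm:spinor}.
\end{itemize}

\section{Light rays and parallel transport}\label{sec:rays}

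We use the following facts on globally hyperbolic manifolds, see \cite{BEE}.
The causal relation is closed. The end points of a causal curve that is not a
null pregeodesic are chronologically related. The affine parameter up to which
a null geodesic remains achronal is a positive, lower semicontinuous function
of its initial vector \cite[Chapter 9]{BEE}.

\subsection{The observation tube}
Choose a unit future pointing timelike vector field $T$ on $M$ tangent to
$\mu$, and a smooth spacelike Cauchy hypersurface $\Sigma$ through $p$
\cite{BS}. Each integral curve of $T$ meets $\Sigma$ once. The flow thus gives
coordinates $(t,x')$, $x'\in\Sigma$, with $T=\p_t$. In the Minkowski setting we
take the standard $\p_t$ and a horizontal $\Sigma$.

The integral curve through $p$ meets the compact set $\D$ exactly in $\mu$. So,
for a small ball $\mathsf B\subset\Sigma$ centred at $p$, the tube
\[
\mho_0=\{(t,x')\in\Do:x'\in\mathsf B\}
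=\{(t,x'):x'\in\mathsf B,\ t_-(x')<t<t_+(x')\}
\]
lies in $\mho$. The functions $t_\pm$ are continuous on
$\overline{\mathsf B}$, because $I^+(p)$, $I^-(q)$ are open and $J^+(p)$,
$J^-(q)$ are closed. A \emph{collar} is a set
$\{(t,x')\in\mho_0:t<t_-(x')+\delta\}$ with $\delta>0$. Collars are connected
and have $p$ in their closure, and every neighbourhood of $\p^-\D$ contains
one. Every integral curve of $T$ in $\Do$ enters through $\p^-\D$.

\subsection{Rays}
A \emph{ray at} $y\in\Do$ is a future pointing, affinely parametrized null
geodesic segment with end points $\gamma(0)=y$ and $\gamma(r)\in\mho_0$, which
remains achronal when prolonged slightly past $\gamma(r)$. We call $\gamma(r)$
its \emph{foot}. The ray is \emph{incoming} if $r<0$ and \emph{outgoing} if
$r>0$. Rays lie in $\Do$. Two rays at $y$ are \emph{transversal} if their
tangents at $y$ are not parallel.

\begin{lemma}\label{lem:rays}
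\begin{itemize}
\item[(a)] There are incoming and outgoing rays at every $y\in\Do$. If
$y\in\mho_0$, they can be chosen inside $\mho_0$.
\item[(b)] For fixed $r$, being a ray is an open condition on the null vector
$(y,\dot\gamma(0))$. A subsegment of a ray that contains the foot is a ray at
its other end.
\item[(c)] Two transversal incoming rays at $y$ meet only at $y$, and so do
their sufficiently short prolongations.
\item[(d)] Let $\gamma$ and $\gamma'$ be transversal rays at $y$, with
$\gamma$ incoming and $\gamma'$ outgoing, and let $x$ and $z$ be their feet.
Then $\gamma(\delta)\notin J^-(z)$ and $\gamma'(-\delta)\notin J^+(x)$ for
small $\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y\in\mho_0$, take short null segments. Otherwise let $x'$ be the last
point of $\mu$ in $J^-(y)$. Then $x'\ne q$ and $x'\notin I^-(y)$, so $x'\neq p$
and $x'\in\mho_0$. An achronal null geodesic joins $x'$ to $y$, and shortening
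it slightly gives an incoming ray. Reversing time completes (a). Part (b)
follows from lower semicontinuity and the definition.

Suppose that the rays in (c) meet at a second point. Follow the prolongation of
the first ray up to that point, and then follow the second ray to $y$. This
causal curve has a corner, which contradicts the achronality of the prolonged
first ray. Short prolongations create no new intersections, by transversality
and compactness.

If $\gamma(\delta)\in J^-(z)$ in (d), there is a causal curve that leaves $y$
along $\gamma$, reaches $z$, and continues a little along $\gamma'$. If it were
a null pregeodesic it would coincide with $\gamma'$, contrary to
transversality. So its end points are chronologically related, which
contradicts achronality. The other claim is symmetric.
\end{proof}

\subsection{The broken light ray transform}
Let $V$ and $\tilde V$ be smooth connections on $\Do$ that agree on $\mho_0$.
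For a ray $\gamma$ at $y$, let
$\mathbf P_\gamma,\tilde{\mathbf P}_\gamma\in\pi(G)$ be their parallel
transports on $\mathbb E$ from the foot to $y$, and set
\[
R_\gamma=\tilde{\mathbf P}_\gamma\mathbf P_\gamma^{-1}.
\]
If $\gamma$ is incoming and $\gamma'$ is outgoing at $y$, then
$R_\gamma=R_{\gamma'}$ says that the two connections have the same parallel
transport along the broken geodesic formed by $\gamma$ and $\gamma'$.

\begin{lemma}\label{lem:broken}
Suppose that $R_\gamma=R_{\gamma'}$ whenever $\gamma$ and $\gamma'$ are
transversal rays at a point of $\Do$, one incoming and one outgoing. Then
$R(y)=R_\gamma$ is independent of the ray $\gamma$ at $y$. The map
$R:\Do\to\pi(G)$ is smooth, $R=\id$ on $\mho_0$, and
\begin{equation}\label{eq:dR}
dR=R\,\pi_*(V)-\pi_*(\tilde V)R.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rays}(b) and continuity, the hypothesis holds without
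transversality. Part (a) then shows that $R$ is well defined and equals $\id$
on $\mho_0$. By (b), rays can locally be chosen to depend smoothly on $y$, so
$R$ is smooth. Apply the definition of $R$ to the subsegments of a ray $\gamma$
at $y$ and differentiate. The parallel transport equations give \eqref{eq:dR}
evaluated on $\dot\gamma(0)$. These vectors fill an open subset of the light
cone, so they span $T_yM$.
\end{proof}

\section{The perturbed Yang--Mills--Higgs system}\label{sec:forward}

\subsection{Temporal gauge}
Let $u=(A,\Phi)$ be a Yang--Mills--Higgs field, extended smoothly to $M$.
Solving $\p_tU=-A(T)U$ with $U|_\Sigma=\id$ gives a pointed gauge
transformation after which $A(T)=0$. It does not change the data set, so we
assume that $u$ is a section of
\[
\cH=\{(W,\Upsilon)\in(T^*M\otimes\g)\oplus\W:W(T)=0\}.
\]
Let $\Pi\xi=\xi+\xi(T)T^\flat$ for covectors $\xi$, and write $\Pi$ also for
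the induced orthogonal projection onto $\cH$. For $f\in C_c^\infty(\mho_0;\cH)$
we look for a section $u^f=(V^f,\Psi^f)$ of $\cH$ with
\begin{equation}\label{eq:fwd}
\Pi\E(u^f)=\Pi\E(u)+f,\qquad u^f=u\ \text{ outside }J^+(\supp f).
\end{equation}
The term $\Pi\E(u)$ vanishes in $\Do$. We say that $f$ is \emph{solvable} if
\eqref{eq:fwd} has a smooth solution on $I^-(q')$ for some $q'\in I^+(q)$.

As is well known (cf.\ \cite{EM}), the equations are hyperbolic in this gauge.
If a section $(V,\Psi)$ of $\cH$ satisfies $\Pi\E(V,\Psi)=(J,\mathcal F)$, then
together with $F=F_V$ and $P=d_V\Psi$ it solves
\begin{equation}\label{eq:first}
\begin{aligned}
\mathscr L_TV&=\iota_TF, & T\Psi&=\iota_TP,\\
\iota_TD_VF&=0, & \Pi\bigl(D_V^*F+\J_\rho(P,\Psi)\bigr)&=J,\\
\iota_T\bigl(d_VP-\rho_*(F)\Psi\bigr)&=0, &
d_V^*P+\nabla\V(\Psi)&=\mathcal F.
\end{aligned}
\end{equation}
Conversely, for a solution of \eqref{eq:first}, the forms $F-F_V$ and
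$P-d_V\Psi$ are annihilated by $\iota_T$, by the first line. They are also
annihilated by $\mathscr L_T$, by Cartan's formula, the left column and the
identities $D_VF_V=0$ and $d_V^2\Psi=\rho_*(F_V)\Psi$. Hence they vanish if
they vanish initially.

The system \eqref{eq:first} is semilinear and symmetric hyperbolic. To see
this, write $F$ or $P$ as $-T^\flat\wedge E+H$ with $\iota_TE=0$ and
$\iota_TH=0$. On this unknown the principal symbol is
\[
(E,H)\longmapsto\bigl(\xi(T)E-\iota_{(\Pi\xi)^\sharp}H,\
\xi(T)H-\Pi\xi\wedge E\bigr),
\]
and on $(V,\Psi)$ it is $\xi(T)$. It is symmetric, and it is positive definite
when $\xi(T)>|\Pi\xi|$.

A family of smooth sections depending on $\lambda\ge1$ is \emph{tempered} if,
on each compact set, each derivative is bounded by a power of $\lambda$. It is
\emph{negligible} if these bounds hold with every negative power. We write
$\equiv$ for equality modulo negligible families.

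\begin{proposition}\label{prop:fwd}
\begin{itemize}
\item[(i)] Two $C^2$ sections of $\cH$ over $\Do$ that agree near $\p^-\D$ and
have the same image under $\Pi\E$ are equal.
\item[(ii)] If $f$ is solvable and $h_1,\dots,h_m\in C_c^\infty(\mho_0;\cH)$,
then $f+\sum\epsilon_jh_j$ is solvable for small $\epsilon\in\R^m$. The
solution is jointly smooth in $\epsilon$ and the spacetime variable.
\item[(iii)] Let $f$ be solvable, let $L$ be the linearization of $\Pi\E$ at
$u^f$, and let $\Omega=I^+(p)\cap I^-(z)$ with $z\in\Do$. Let $v$ be a family
of smooth sections of $\cH$ over $\Omega$ that vanish outside the causal future
of a fixed compact subset of $\Do$. If $Lv$ is tempered, or negligible, then so
is $v$.
\item[(iv)] If $f$ is solvable, then $\E(u^f)=0$ in $\Do\setminus\mho_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Parts (i)--(iii) are the standard uniqueness theorem, small data theory and
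energy estimates for symmetric hyperbolic systems, applied to \eqref{eq:first};
see \cite[Section 5]{Bar} and \cite[Chapter 6]{Rau}. In (i), the difference of
the two $C^1$ solutions of \eqref{eq:first} solves a homogeneous linear system
with a continuous zeroth order coefficient. In (ii), choose
$q''\in I^+(q)\cap I^-(q')$, subtract the solution for $f$, and cut off the
undifferentiated terms outside a neighbourhood of the compact set
$J^+(p)\cap J^-(q'')$. What remains is a semilinear problem on a finite time
slab with zero initial data and a small, compactly supported source. In (iii),
if $v=(W,\Upsilon)$, then $(W,\Upsilon,D_VW,d_V\Upsilon+\rho_*(W)\Psi)$ solves
the linearization of \eqref{eq:first} at $(V,\Psi)=u^f$ with source $Lv$.

For (iv), gauge invariance gives $D_V^*\E_1=\J_\rho(\E_2,\Psi)$ for the two
components of $\E(V,\Psi)$. Consider an integral curve of $T$ in
$\Do\setminus\mho_0$. Near it $f=0$, so $\E(u^f)=(T^\flat\otimes\vartheta,0)$
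for some $\g$-valued $\vartheta$, and the identity reads
$\p_t\vartheta+(\dv T)\vartheta=0$. Since $\vartheta=0$ near $\p^-\D$, it
vanishes along the curve.
\end{proof}

\subsection{The source-to-solution map}
From now on $u=(A,\Phi)$ and $\tilde u=(B,\Xi)$ are Yang--Mills--Higgs fields
in the temporal gauge with $\mathcal D_u\subset\mathcal D_{\tilde u}$. Objects
associated with $\tilde u$ carry a tilde.

Since $u|_\mho\in\mathcal D_{\tilde u}$, there is a pointed $U_0$ with
$u=\tilde u\cdot U_0$ on a collar. Both fields are in the temporal gauge, so on
the collar $U_0$ is a smooth function of $x'$ alone, equal to $\id$ at $x'=p$.
After shrinking $\mathsf B$, we extend this function to a smooth map
$\Sigma\to G$ by cutting off its logarithm. Acting with it on $\tilde u$, we
may assume that
\begin{equation}\label{eq:collar}
u=\tilde u\quad\text{on a collar}.
\end{equation}

Let $\F$ be the set of $f\in C_c^\infty(\mho_0;\cH)$ such that $sf$ is solvable
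for both backgrounds for all $s\in[0,1]$. It contains $0$. By
Proposition~\ref{prop:fwd}(ii) and the compactness of $[0,1]$, it meets every
finite dimensional subspace in an open set.

\begin{proposition}\label{prop:sts}
For all $f\in\F$ we have $u^f=\tilde u^f$ in $\mho_0$, and
$\E(u^f)=\E(\tilde u^f)$ in $\Do$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:fwd}(iv),
$u^f|_\mho\in\mathcal D_u\subset\mathcal D_{\tilde u}$. So there are a $C^3$
field $u'=(V',\Psi')$ and a pointed $U$ such that $u'=u^f$ in $\mho$,
$\E(u')=0$ in $\Do\setminus\mho_0$, and $u'=\tilde u\cdot U$ near $\p^-\D$. By
\eqref{eq:collar}, $u=u\cdot U$ on a collar, and so $dU+[A,U]=0$ there. The
Hilbert--Schmidt norm of $U-\id$ is then constant on the collar. As
$U(p)=\id$, we get $U=\id$ on the collar.

Near $\p^-\D$, the function $U'=U^{-1}$ solves $\p_tU'=-V'(T)U'$. Extend it by
this equation to a $C^3$ map $\Do\to G$. In $\mho_0$ we have $V'(T)=0$, and
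hence $U'=\id$. Thus $u'\cdot U'$ is a $C^2$ section of $\cH$ that equals
$\tilde u$ near $\p^-\D$, equals $u^f$ in $\mho_0$, and satisfies
$\Pi\E(u'\cdot U')=f$ in $\Do$. It coincides with $\tilde u^f$ by
Proposition~\ref{prop:fwd}(i). The second claim follows from the first and
Proposition~\ref{prop:fwd}(iv).
\end{proof}

\section{Linearization of the perturbed system}\label{sec:lin}

In this section we fix $f\in\F$ and write $u^f=(V,\Psi)$ and
$\tilde u^f=(\tilde V,\tilde\Psi)$. The maps $R_\gamma$ refer to $V$ and
$\tilde V$. The derivatives of $\E$ at $u^f$ are $\E',\E'',\E'''$, and
$L=\Pi\E'$ acts on sections of $\cH$. All spaces are complexified, and all
pairings are extended \emph{bilinearly}. Since $\E$ is an Euler--Lagrange
operator, the form $\int\ip{v_0}{\E^{(m)}(v_1,\dots,v_m)}$ is symmetric in
$v_0,\dots,v_m$ when one of them has compact support.

\subsection{Threefold linearization}
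Let $u_{(j)}$, $u_{(kl)}$ and $u_{(123)}$ be the derivatives of
$u^{f+\epsilon_1h_1+\epsilon_2h_2+\epsilon_3h_3}$ at $\epsilon=0$ with respect
to the indicated variables. We write $\sum_{\rm cyc}$ for the sum over the
cyclic permutations $(j,k,l)$ of $(1,2,3)$. In $\Do$,
\begin{equation}\label{eq:lin}
\begin{gathered}
Lu_{(j)}=h_j,\qquad Lu_{(kl)}=-\Pi\E''(u_{(k)},u_{(l)}),\\
Lu_{(123)}=-\Pi\E'''(u_{(1)},u_{(2)},u_{(3)})
-\sum_{\rm cyc}\Pi\E''(u_{(j)},u_{(kl)}).
\end{gathered}
\end{equation}
These sections vanish outside $\bigcup_jJ^+(\supp h_j)$. They are multilinear
in the sources, so complex $h_j$ are allowed. Proposition~\ref{prop:sts} gives
\begin{equation}\label{eq:123}
u_{(123)}=\tilde u_{(123)}\quad\text{in }\mho_0.
\end{equation}

\subsection{Gaussian beams}
Modulo terms of order zero,
\[
\E'(W,\Upsilon)=\bigl(D_V^*D_VW+\J_\rho(d_V\Upsilon,\Psi),\
d_V^*d_V\Upsilon+\rho_*(D_V^*W)\Psi\bigr).
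\]
Here $(D_V^*D_VW)_\beta=-D^\alpha(D_\alpha W_\beta-D_\beta W_\alpha)$, where
$D$ combines $V$ with the Levi-Civita connection. For a function $\varphi$ with
$\xi=d\varphi$, it follows that
\[
L(e^{i\lambda\varphi}a)=e^{i\lambda\varphi}
\bigl(\lambda^2\ell(\xi)a-i\lambda\mathcal Ta+La\bigr),
\]
where $\mathcal T$ is a first order operator and
\begin{equation}\label{eq:symbol}
\ell(\xi)(W,\Upsilon)=\bigl(\ip\xi\xi W-\Pi\xi\otimes\ip\xi W,\
\ip\xi\xi\Upsilon\bigr).
\end{equation}
If $a=(W,\Upsilon)$ satisfies $\ip\xi W=0$ identically, then the symmetry of
$\nabla\xi$ gives
\begin{equation}\label{eq:T}
\mathcal Ta=\Pi(2\xi^\alpha D_\alpha+\dv\xi)a
-\bigl(\Pi\xi\otimes(D^\alpha W_\alpha+\J_\rho(\Upsilon,\Psi)),\ 0\bigr).
\end{equation}
Where $\ip{\Pi\xi}{\Pi\xi}\ne0$ we have $\cH=N\oplus N'$, with
\[
N=\{(W,\Upsilon)\in\cH:\ip\xi W=0\},\qquad
N'=\{(\Pi\xi\otimes X,0):X\in\g\}.
\]
The symbol $\ell(\xi)$ acts as $\ip\xi\xi$ on $N$ and as $-\xi(T)^2$ on $N'$.
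For real $\xi$ it is invertible whenever $\ip\xi\xi\neq0$ and $\xi(T)\ne0$.

Let $\gamma$ be a compact null geodesic segment and $\kappa\in\R\setminus0$. We
call a function flat if it vanishes to infinite order on $\gamma$. The standard
Gaussian beam construction, see \cite{Ral} and \cite[Section 4]{FO}, together
with Borel's lemma, gives a smooth $\varphi$ on a tube around $\gamma$ such
that $\ip{d\varphi}{d\varphi}$ is flat and
\begin{equation}\label{eq:phase}
\varphi|_\gamma=0,\qquad d\varphi|_\gamma=\kappa\dot\gamma^\flat,\qquad
\operatorname{Im}\varphi\ge c\operatorname{dist}(\cdot,\gamma)^2,\quad c>0.
\end{equation}
The distance refers to an auxiliary Riemannian metric. A flat function times
$e^{i\lambda\varphi}$ is negligible. An amplitude of order $m$ is a family with
an expansion $a\sim\sum_{k\ge0}\lambda^{m-k}a_k$ in $C^\infty$. For a covector
$\e$ and $\phi=(X,b)\in\mathbb E$ we write $\phi^{\e}=(\e\otimes X,b)$.

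\begin{lemma}\label{lem:beam}
Let $\gamma$ be a ray at $y$ with foot $x$, and let $y'\in\Do$ lie on its
prolongation past $y$. Let $\varphi$ be as in \eqref{eq:phase} for a segment
slightly longer than that from $x$ to $y'$. Let $\e\in T_y^*M$ annihilate $T$
and $\dot\gamma(0)$, and let $\phi\in\mathbb E$. Then there are sections
$v=e^{i\lambda\varphi}a$ and $\tilde v=e^{i\lambda\varphi}\tilde a$ of $\cH$,
with amplitudes of order zero, such that
\[
Lv\equiv h+h',\qquad \tilde L\tilde v\equiv h+\tilde h',\qquad
a_0(y)=\phi^{\e},\qquad \tilde a_0(y)=(R_\gamma\phi)^{\e}.
\]
Here $h,h',\tilde h'$ are tempered. The supports can be confined to arbitrarily
small neighbourhoods of $x$ for $h$, of $y'$ for $h'$ and $\tilde h'$, and of
the segment from $x$ to $y'$ for $v$ and $\tilde v$.
\end{lemma}

\begin{proof}
With $a_{-1}=0$, we solve modulo flat terms the equations
\begin{equation}\label{eq:rec}
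\ell(\xi)a_0=0,\qquad \ell(\xi)a_{k+1}=i\mathcal Ta_k-La_{k-1},\quad k\ge0.
\end{equation}
Near $\gamma$, the symbol $\ell(\xi)$ is flat on $N$ and invertible on $N'$. We
take $a_0$ in $N$. The $N'$ component of the second equation defines the $N'$
part of $a_{k+1}$. By \eqref{eq:T}, its $N$ component is an equation for the
$N$ part of $a_k$ with scalar principal part $2i\xi^\alpha\p_\alpha$. The
vector field $\xi^\sharp$ equals $\kappa\dot\gamma$ on $\gamma$. So the
transversal Taylor coefficients of the $N$ part satisfy, degree by degree,
linear ordinary differential equations along $\gamma$. They are determined by
their values at $x$, which are arbitrary. Borel's lemma yields smooth $a_k$ and
an amplitude $a$ with $L(e^{i\lambda\varphi}a)\equiv0$.

To find $a_0$ on $\gamma$, extend $\phi$ by parallel transport for $V$, and let
$\hat\e$ be the parallel extension of $\e$. Put
$\e=\hat\e-\hat\e(T)\xi/\xi(T)$ along $\gamma$. Then $\e(T)=0$,
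$\ip\e\xi=0$, and $\nabla_{\dot\gamma}\e$ is a multiple of $\xi$. By
\eqref{eq:T}, the equation for $a_0|_\gamma$ is solved by
\begin{equation}\label{eq:a0}
a_0=\alpha\,\phi^{\e},\qquad 2\kappa\dot\alpha+(\dv\xi)\alpha=0,\quad
\alpha(0)=1.
\end{equation}

Construct $\tilde a$ from the same values at $x$. The factors $\alpha$ and $\e$
do not depend on the background, so $\tilde a_0(y)=(R_\gamma\phi)^{\e}$. Since
$L=\tilde L$ in $\mho_0$, each $a_k-\tilde a_k$ is flat near $x$. Finally,
multiply both amplitudes by one cut-off function, equal to one near the segment
from $x$ to $y'$. The resulting errors are negligible except near $x$ and $y'$,
and near $x$ they agree modulo negligible terms.
\end{proof}

\subsection{An integral identity}\label{sec:identity}
Let $\gamma$ be an incoming ray and $\gamma_0$ a transversal outgoing ray at
$y$. Put $\theta=\dot\gamma(0)^\flat$ and $\xi_0=\dot\gamma_0(0)^\flat$, and
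rescale the parameter of $\gamma$ so that $\ip\theta{\xi_0}=-1$. The orthogonal
complement of $\theta$ and $\xi_0$ is spacelike and has dimension $n-1\ge2$.
Choose in it orthonormal covectors $\e$ and $\nu$ with $\e(T)=0$.

Fix distinct real numbers $\tau_1,\tau_2,\tau_3$, and let
$\Delta=(\tau_1-\tau_2)(\tau_2-\tau_3)(\tau_3-\tau_1)$. For small $s>0$ and
cyclic $(j,k,l)$ define
\begin{equation}\label{eq:kin}
\theta_j=\theta+s\tau_j\nu+\tfrac12s^2\tau_j^2\xi_0,\qquad
\kappa_j=\frac{2(\tau_k-\tau_l)}{s^2\Delta},\qquad \xi_j=\kappa_j\theta_j,
\end{equation}
and let $\kappa_0=1$. The $\theta_j$ are null and pairwise non-parallel. The
sums $\sum_{j=1}^3\kappa_j\tau_j^m$ equal $0$, $0$, $-2s^{-2}$ for $m=0,1,2$.
Hence
\begin{equation}\label{eq:mandel}
\xi_0+\xi_1+\xi_2+\xi_3=0,\qquad
\ip{\xi_k}{\xi_l}=\ip{\xi_0}{\xi_j}=-\kappa_j,
\end{equation}
and all four covectors are orthogonal to $\e$. The covector
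$\xi_k+\xi_l=-\xi_0-\kappa_j\theta_j$ is not null. For small $s$ it does not
annihilate $T$, since $|\kappa_j|\to\infty$. Thus $\ell(\xi_k+\xi_l)$ is
invertible. By Lemma~\ref{lem:rays}(b), there are incoming rays $\gamma_j$ at
$y$ with $\dot\gamma_j(0)^\flat=\theta_j$ that converge to $\gamma$ as
$s\to0$. We keep $s$ fixed while $\lambda\to\infty$.

Let $\phi_0,\dots,\phi_3\in\mathbb E$ and fix a small $\delta>0$. For
$j=0,\dots,3$, apply Lemma~\ref{lem:beam} to $\gamma_j$, $\kappa_j$, $\e$ and
$\phi_j$, with $y'=\gamma_0(-\delta)$ if $j=0$ and $y'=\gamma_j(\delta)$
otherwise. This gives $v_j=e^{i\lambda\varphi_j}a_j$, $\tilde v_j$ and
$h_j\in C_c^\infty(\mho_0;\cH)$. We denote the coefficients of the amplitude
$a_j$ by $a_{j,0},a_{j,1},\dots$.

The supports are chosen as follows. Let $x_j$ be the foot of $\gamma_j$. By
Lemma~\ref{lem:rays}(d) and the closedness of the causal relation, there are
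$z\in I^+(x_0)$ and $x_j^-\in I^-(x_j)$ in $\Do$ with
$\gamma_j(\delta)\notin J^-(z)$ and $\gamma_0(-\delta)\notin J^+(x_j^-)$ for
$j=1,2,3$. Put $\Omega=I^+(p)\cap I^-(z)$. For both backgrounds we arrange
that
\begin{itemize}
\item $\supp h_j\subset I^+(x_j^-)$ and $h_j'=0$ in $\Omega$, for $j=1,2,3$;
\item $v_0$, $h_0$ and $h_0'$ are compactly supported in $\Omega$, and $h_0'=0$
on each $J^+(x_j^-)$.
\end{itemize}

By Lemma~\ref{lem:rays}(c) and \eqref{eq:phase}, $\E''(v_k,v_l)$ is negligible
away from $y$. Near $y$ it is $e^{i\lambda(\varphi_k+\varphi_l)}$ times an
amplitude of order one, and $\ell(d\varphi_k+d\varphi_l)$ is invertible there.
Solving algebraically, order by order, we obtain
\begin{equation}\label{eq:vkl}
v_{kl}=e^{i\lambda(\varphi_k+\varphi_l)}c_{kl},\qquad
Lv_{kl}\equiv-\Pi\E''(v_k,v_l),
\end{equation}
where $c_{kl}$ has order $-1$ and is supported near $y$. Define
\begin{equation}\label{eq:I}
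\mathcal I=\int\Bigl(\ip{v_0}{\E'''(v_1,v_2,v_3)}
+\sum_{\rm cyc}\ip{\E''(v_0,v_j)}{v_{kl}}\Bigr)\,d\mathrm{vol}_g,
\end{equation}
and define $\tilde{\mathcal I}$ in the same way.

\begin{lemma}\label{lem:I}
$\mathcal I-\tilde{\mathcal I}=O(\lambda^{-\infty})$.
\end{lemma}

\begin{proof}
Use $h_1,h_2,h_3$ as sources in \eqref{eq:lin}. Three applications of
Proposition~\ref{prop:fwd}(iii) show that, in $\Omega$, we have
$u_{(j)}\equiv v_j$ and $u_{(kl)}\equiv v_{kl}$, and $u_{(123)}$ is tempered.
Since $h_0'$ vanishes on the support of $u_{(123)}$,
\[
\int\ip{h_0}{u_{(123)}}\equiv\int\ip{Lv_0}{u_{(123)}}
=\int\ip{v_0}{Lu_{(123)}}\equiv-\mathcal I.
\]
The last step uses \eqref{eq:lin} and the symmetry of the form defined by
$\E''$. The same computation applies to the second background, and the
left-hand sides agree by \eqref{eq:123}.
\end{proof}

Both integrands have the phase $S=\varphi_0+\dots+\varphi_3$ and are negligible
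away from $y$. We have $S(y)=0$ and $dS(y)=0$, and the Hessian of
$\operatorname{Im}S$ at $y$ is positive definite. By stationary phase
\cite[Theorem 7.7.5]{Hor}, an amplitude of order $m$ with leading coefficient
$\beta$ contributes
$c\lambda^{m-(n+1)/2}(\beta(y)+O(\lambda^{-1}))$, where $c\ne0$. So
Lemma~\ref{lem:I} has the following consequence:
\begin{equation}\label{eq:principle}
\parbox{0.82\textwidth}{\emph{if the amplitudes of the integrands of
$\mathcal I$ and $\tilde{\mathcal I}$ differ near $y$ by an amplitude of order
$m$, then the coefficient of $\lambda^m$ in the difference vanishes at $y$.}}
\end{equation}

\subsection{The interaction amplitude}
Let $\J=\J_\pi$ be the bilinear form associated with $\pi$. Explicitly,
\[
\J\bigl((X,b),(X',b')\bigr)=[X',X]+\J_\rho(b,b').
\]
Define
\[
\mathcal A_\tau(\phi_0,\phi_1,\phi_2,\phi_3)=\sum_{\rm cyc}
\frac{\tau_k+\tau_l-2\tau_j}{\tau_k-\tau_l}
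\bigl\langle\J(\phi_0,\phi_j),\J(\phi_k,\phi_l)\bigr\rangle .
\]
For $\psi\in\W$, let $\mathcal Q_\psi$ be the fourth derivative at $(0,\psi)$
of the function $(X,b)\mapsto\frac12|\rho_*(X)b|^2+\V(b)$ on $\mathbb E$.

\begin{proposition}\label{prop:amp}
Let $\gamma$ be an incoming ray and $\gamma_0$ a transversal outgoing ray at
$y$. For all distinct $\tau_1,\tau_2,\tau_3$ and all
$\phi_0,\dots,\phi_3\in\mathbb E$,
\begin{multline}\label{eq:amp}
(\mathcal A_\tau+\mathcal Q_{\Psi(y)})(\phi_0,\phi_1,\phi_2,\phi_3)\\
=(\mathcal A_\tau+\mathcal Q_{\tilde\Psi(y)})
(R_{\gamma_0}\phi_0,R_\gamma\phi_1,R_\gamma\phi_2,R_\gamma\phi_3).
\end{multline}
\end{proposition}

\begin{proof}
The integrand in \eqref{eq:I} has an amplitude of order zero, and we compute
its leading coefficient at $y$.

The first term is the fourth derivative of the part of the Lagrangian that
contains no derivatives, namely
\[
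\tfrac14\ip{[V_\alpha,V_\beta]}{[V^\alpha,V^\beta]}
+\tfrac12\ip{\rho_*(V_\alpha)\Psi}{\rho_*(V^\alpha)\Psi}+\V(\Psi).
\]
The first two summands are homogeneous quartic polynomials. On vectors
$(\e\otimes X,b)$ they equal $0$ and $\frac12|\rho_*(X)b|^2$. So this term
contributes $\mathcal Q_{\Psi(y)}(\phi_0,\dots,\phi_3)$.

Modulo terms without derivatives, $\E''$ is the second derivative of the
quadratic map whose Yang--Mills and Higgs components are
\begin{gather*}
-\nabla^\alpha[W_\alpha,W_\beta]-[W^\alpha,\nabla_\alpha W_\beta]
+[W^\alpha,\nabla_\beta W_\alpha]+\J_\rho(\nabla_\beta\Upsilon,\Upsilon),\\
-\nabla^\alpha(\rho_*(W_\alpha)\Upsilon)-\rho_*(W^\alpha)\nabla_\alpha\Upsilon.
\end{gather*}
As $\e$ is orthogonal to every $\xi_j$, the terms in which a derivative is
contracted with $W$ do not contribute at $y$ to leading order. Only the last
two terms of the first line remain. Hence the coefficient of $\lambda$ in the
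amplitude of $\E''(v_k,v_l)$ at $y$ is
\begin{equation}\label{eq:current}
\bigl(i(\xi_k-\xi_l)\otimes\J(\phi_k,\phi_l),\ 0\bigr),
\end{equation}
and the same formula holds for the pair $(0,j)$.

Put $\zeta=\xi_k+\xi_l$ and $\eta=\xi_k-\xi_l$, so that $\ip\zeta\eta=0$. The
map $\beta\mapsto\ip\zeta\zeta\beta-\ip\zeta\beta\zeta$ on covectors
annihilates $\zeta$ and multiplies $\eta$ by $\ip\zeta\zeta$. By
\eqref{eq:symbol} and \eqref{eq:vkl}, the coefficient of $\lambda^{-1}$ in
$c_{kl}(y)$ is therefore
\[
\Bigl(\frac{-i}{\ip\zeta\zeta}
\Bigl(\eta-\frac{\eta(T)}{\zeta(T)}\zeta\Bigr)\otimes\J(\phi_k,\phi_l),\
0\Bigr).
\]
Pair this with \eqref{eq:current} for $(0,j)$. The multiple of
$\zeta=-\xi_0-\xi_j$ drops out, being orthogonal to $\xi_0-\xi_j$. By
\eqref{eq:mandel} and \eqref{eq:kin}, the factor in front of
$\ip{\J(\phi_0,\phi_j)}{\J(\phi_k,\phi_l)}$ is
\[
\frac{\ip{\xi_0-\xi_j}{\xi_k-\xi_l}}{2\ip{\xi_k}{\xi_l}}
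=\frac{\kappa_k-\kappa_l}{\kappa_j}
=\frac{\tau_k+\tau_l-2\tau_j}{\tau_k-\tau_l}.
\]

Thus the leading coefficient at $y$ is the left-hand side of \eqref{eq:amp}.
For $\tilde{\mathcal I}$ we get the same expression with $\tilde\Psi$ and
$R_{\gamma_j}\phi_j$ in place of $\Psi$ and $\phi_j$. The two are equal by
\eqref{eq:principle}. Now let $s\to0$, so that $R_{\gamma_j}\to R_\gamma$ for
$j=1,2,3$.
\end{proof}

\section{Recovery of the connection}\label{sec:conn}

\begin{proposition}\label{prop:conn}
There is a multivalued gauge transformation $U$ with $\p_tU=0$, whose branches
over $\mho_0$ are constants in $\Ker\pi$, such that
$\pi_*(V^f)=\pi_*(\tilde V^f\cdot U)$ in $\Do$ for all $f\in\F$.
\end{proposition}

\begin{proof}
Fix $f\in\F$. Multiply \eqref{eq:amp} by $\tau_2-\tau_3$ and let
$\tau_3\to\tau_2\ne\tau_1$. Only the term $j=1$ of $\mathcal A_\tau$ survives.
Writing $O=R_\gamma^{-1}R_{\gamma_0}\in\pi(G)$ and using the equivariance of
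$\J$, we find
\[
\bigl\langle\J(O\phi_0-\phi_0,\phi_1),\J(\phi_2,\phi_3)\bigr\rangle=0.
\]
Take $\phi_2=O\phi_0-\phi_0$ and $\phi_3=\phi_1$. Then $\J(\phi_2,\phi_1)=0$
for all $\phi_1$. By \eqref{eq:kerJ} applied to $\pi$, the vector $\phi_2$ is
fixed by $G$. Hence $O^m\phi_0=\phi_0+m\phi_2$ for all $m\geq 1$. This sequence
is bounded, so $\phi_2=0$. As $\phi_0$ was arbitrary,
$R_\gamma=R_{\gamma_0}$.

Lemma~\ref{lem:broken} now gives a map $R^f$ satisfying \eqref{eq:dR}. Both
connections are in the temporal gauge, so $\p_tR^f=0$. If
$y\notin J^+(\supp f)$, then the incoming rays at $y$ avoid $J^+(\supp f)$, and
so $R^f(y)=R^0(y)$. Every integral curve of $T$ in $\Do$ contains such points.
Therefore $R^f=R^0$ in $\Do$.

Let $G_1\subset G$ be the connected Lie subgroup whose Lie algebra is the ideal
$\z^\perp$. Then $\pi:G_1\to\pi(G)$ is a covering. Let $U$ be a $G_1$-valued
lift of $R^0$ to the universal cover of $\Do$. It has the stated properties,
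because \eqref{eq:dR} reads $\pi_*(V^f)=\pi_*(\tilde V^f\cdot U)$.
\end{proof}

We now replace every $\tilde u^f$ by $\tilde u^f\cdot U$ on $\Do$. The
transformation is independent of $f$, preserves the temporal gauge and acts
trivially over $\mho_0$. So Proposition~\ref{prop:sts}, the linear estimates
and all of Section~\ref{sec:lin}, which concern only $\Do$, remain valid. We
have gained that
\[
\omega^f=V^f-\tilde V^f\ \text{ takes values in }\z.
\]
In particular $d_{V^f}=d_{\tilde V^f}$, and $R_\gamma=\id$ for all rays and all
$f\in\F$.

Subtract the Yang--Mills components of $\E(u^f)=\E(\tilde u^f)$. The curvature
terms give $d^*d\omega^f$, which lies in $\z$, whereas the currents lie in
$\z^\perp$. Hence, in $\Do$,
\begin{equation}\label{eq:currents}
d^*d\omega^f=0,\qquad
\J_\rho(d_{V^f}\Psi^f,\Psi^f)=\J_\rho(d_{V^f}\tilde\Psi^f,\tilde\Psi^f).
\end{equation}

\section{Recovery of the Higgs field}\label{sec:higgs}

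Let $w^f=\Psi^f-\tilde\Psi^f$, and put
\[
K=\operatorname{span}\{w^f(y):f\in\F,\ y\in\Do\}\subset\W.
\]
We shall prove that $K$ is free.

\subsection{The charged component}\label{sec:charged}
Fix $f\in\F$, $y\in\Do$ and $b\in\W$. Apply Lemma~\ref{lem:beam} to an incoming
ray at $y$ with $\phi=(0,b)$. Since $y'\notin J^-(y)$, we may arrange that $h'$
and $\tilde h'$ vanish on $I^-(z)$ for some $z\in I^+(y)\cap\Do$. Let a dot
denote the derivative with respect to the source, at $f$ in the direction $h$.
Proposition~\ref{prop:fwd}(iii) gives $\dot u\equiv v$ near $y$. Thus
\begin{equation}\label{eq:probe}
\dot u(y)=(0,b)+O(\lambda^{-1}),\qquad
d\dot\Psi(y)=i\lambda\,\xi\otimes b+O(1),
\end{equation}
where $\xi=d\varphi(y)\ne0$. Since $R_\gamma=\id$, the same formulas hold for
the second background.

\begin{lemma}\label{lem:charged}
$K\subset\W^G$.
\end{lemma}

\begin{proof}
Differentiate the second identity in \eqref{eq:currents} in the direction $h$.
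By \eqref{eq:probe}, we get
$i\lambda\,\xi\otimes\J_\rho(b,w^f(y))=O(1)$. Hence $\J_\rho(b,w^f(y))=0$ for
all $b$, and \eqref{eq:kerJ} applies.
\end{proof}

Subtracting the Higgs components of $\E(u^f)=\E(\tilde u^f)$ now gives
\begin{equation}\label{eq:w}
\Box w^f+\nabla\V(\Psi^f)-\nabla\V(\tilde\Psi^f)=0.
\end{equation}
If $\W^G=\{0\}$, then $K=\{0\}$ is free. In the next two subsections we may
therefore assume that $\V$ is analytic.

\subsection{Decoupling of the neutral component}\label{sec:decouple}

\begin{lemma}\label{lem:period}
Let $\Theta$ be a real analytic map from $\W$ to a finite dimensional vector
space. If $\Theta(\Psi^f)=\Theta(\tilde\Psi^f)$ in $\Do$ for all $f\in\F$, then
$\Theta$ is invariant under translations by $K$.
\end{lemma}

\begin{proof}
Differentiate the identity in the direction $h$, use \eqref{eq:probe}, and let
$\lambda\to\infty$. This gives
$\Theta'(\Psi^f(y))b=\Theta'(\tilde\Psi^f(y))b$. As $f$, $y$ and $b$ are
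arbitrary, $\Theta'$ satisfies the same hypothesis as $\Theta$. By induction,
$\Theta$ has the same Taylor coefficients at $\Psi^f(y)$ and at
$\tilde\Psi^f(y)$. By analyticity, $w^f(y)$ lies in the closed subgroup
\[
\Gamma=\{b\in\W:\Theta(\cdot+b)=\Theta\}.
\]
The map $w^f$ is continuous on the connected set $\Do$ and vanishes on
$\mho_0$. So its values lie in the identity component of $\Gamma$. That
component is a linear subspace, and hence it contains $K$.
\end{proof}

\begin{proposition}\label{prop:quartic}
The splitting \eqref{eq:split} holds for $K$, with a polynomial $\cU$ of degree
at most four.
\end{proposition}

\begin{proof}
The function $\Box w^f$ takes values in $K$. By \eqref{eq:w},
Lemma~\ref{lem:period} applies to the $K^\perp$ component of $\nabla\V$. This
component is thus invariant under $K$, which gives \eqref{eq:split} with
$\cU=\V|_K-\V(0)$. Next, since $R_\gamma=R_{\gamma_0}=\id$,
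Proposition~\ref{prop:amp} reduces to
$\V^{(4)}(\Psi^f)=\V^{(4)}(\tilde\Psi^f)$. By Lemma~\ref{lem:period},
$\cU^{(4)}$ is constant.
\end{proof}

\subsection{Quartic and cubic potentials}\label{sec:poly}

\begin{proposition}\label{prop:quadratic}
The degree of $\cU$ is at most two.
\end{proposition}

\begin{proof}
Suppose that the degree is $m\in\{3,4\}$. Then $C=\cU^{(m)}$ is a non-zero
constant symmetric $m$-linear form on $K$. With only $m-1$ arguments, $C$
denotes the corresponding vector of $K$. Fix $f\in\F$, let $\psi$ and
$\tilde\psi$ be the $K$ components of $\Psi^f$ and $\tilde\Psi^f$, and put
\[
Z=\cU''(\psi)-\cU''(\tilde\psi),\qquad
Q_\gamma=\int_r^0Z(\gamma(t))\,dt
\]
for a ray $\gamma$ with foot $\gamma(r)$. These take values in the
endomorphisms of $K$.

Identify $K$-valued functions $b$ with the sections $(0,b)$ of $\cH$. By
Lemma~\ref{lem:charged} and \eqref{eq:split},
\[
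\E(u^f+b)-\E(u^f)=\Box b+\nabla\cU(\psi+b)-\nabla\cU(\psi).
\]
On such functions, $L$ therefore acts as $\Box+\cU''(\psi)$, while $\E''$ and
$\E'''$ act as $\cU^{(3)}(\psi)$ and $\cU^{(4)}$. Carry out the construction of
Section~\ref{sec:identity} with $\phi_j=(0,b_j)$, $b_j\in K$. All amplitudes
can be taken $K$-valued, the $c_{kl}$ then have order $-2$, and
\begin{equation}\label{eq:IK}
\mathcal I=\int\Bigl(\cU^{(4)}(v_0,v_1,v_2,v_3)
+\sum_{\rm cyc}\cU^{(3)}(\psi)(v_0,v_j,v_{kl})\Bigr)\,d\mathrm{vol}_g.
\end{equation}

The first equations in \eqref{eq:rec} become $\mathcal Ta_{j,0}=0$ and
$\mathcal Ta_{j,1}=-iLa_{j,0}$, where
$\mathcal T=2\xi^\alpha\p_\alpha+\dv\xi$ and $\xi=d\varphi_j$. The operator
$\mathcal T$ does not depend on the background, so we may take
$a_{j,0}=\tilde a_{j,0}$ as functions. Then
$\mathcal T(a_{j,1}-\tilde a_{j,1})=-iZa_{j,0}$ on $\gamma_j$, and the
difference vanishes at the foot. Using \eqref{eq:a0}, we obtain
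\begin{equation}\label{eq:a1}
(a_{j,1}-\tilde a_{j,1})(y)=\frac{1}{2i\kappa_j}Q_{\gamma_j}b_j,\qquad
j=0,1,2,3.
\end{equation}

We claim that
\begin{equation}\label{eq:sub}
\sum_{j=0}^3\kappa_j^{-1}\,
\mathcal B(b_0,\dots,Q_{\gamma_j}b_j,\dots,b_3)=0,
\end{equation}
where $\mathcal B=C$ if $m=4$, and
\[
\mathcal B(b_0,b_1,b_2,b_3)=\sum_{\rm cyc}
\frac{\ip{C(b_0,b_j)}{C(b_k,b_l)}}{\tau_k-\tau_l}\qquad\text{if }m=3.
\]
Let $m=4$. The cyclic sum in \eqref{eq:IK} has order $-2$, and the terms of
order zero in $\mathcal I$ and $\tilde{\mathcal I}$ agree identically. So the
amplitudes differ by an amplitude of order $-1$, and \eqref{eq:sub} follows
from \eqref{eq:principle} and \eqref{eq:a1}.

Let $m=3$. The first term in \eqref{eq:IK} is absent. Write
$c_{kl}\sim\lambda^{-2}c_0+\lambda^{-3}c_1+\cdots$ and
$\zeta=d\varphi_k+d\varphi_l$. Near $y$, equation \eqref{eq:vkl} is solved by
\begin{align*}
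\ip\zeta\zeta c_0&=-C(a_{k,0},a_{l,0}),\\
\ip\zeta\zeta c_1&=i(2\zeta^\alpha\p_\alpha+\dv\zeta)c_0
-C(a_{k,1},a_{l,0})-C(a_{k,0},a_{l,1}).
\end{align*}
Thus $c_0=\tilde c_0$, and the term containing derivatives of $c_0$ cancels in
$c_1-\tilde c_1$. The amplitudes of the two integrands differ by an amplitude
of order $-3$. At $y$ we have
\[
-\frac1{\ip\zeta\zeta}=\frac1{2\kappa_j}=\frac{s^2\Delta}{4(\tau_k-\tau_l)}.
\]
By \eqref{eq:a1}, the leading coefficient of the difference at $y$ is
$s^2\Delta/(8i)$ times the left-hand side of \eqref{eq:sub}. So
\eqref{eq:principle} proves the claim in this case too.

Let $s\to0$ in \eqref{eq:sub}. The form $\mathcal B$ is independent of $s$, the
$Q_{\gamma_j}$ stay bounded, and $\kappa_j^{-1}\to0$ for $j\ne0$. Hence
$\mathcal B(Q_{\gamma_0}b_0,b_1,b_2,b_3)=0$. If $m=3$, take the residue at
$\tau_3=\tau_2$ and then choose $b_2=Q_{\gamma_0}b_0$ and $b_3=b_1$. In both
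cases we arrive at
\[
C(Q_{\gamma_0}b_0,\cdot,\dots,\cdot)=0,\qquad b_0\in K.
\]
This holds for every outgoing ray, since Lemma~\ref{lem:rays} always provides a
transversal incoming one. Apply it to the subsegments of $\gamma_0$ that
contain the foot, and differentiate with respect to the other end point. As $C$
is constant, we get $C(Z(y)b_0,\cdot,\dots,\cdot)=0$ for all $y\in\Do$.

Since $f\in\F$ was arbitrary, Lemma~\ref{lem:period} applies to
\[
\Theta(k+k')=C(\cU''(k)\,\cdot,\cdot,\dots,\cdot),\qquad
k\in K,\ k'\in K^\perp.
\]
So $\Theta$ is constant. Differentiating it $m-2$ times in $k$ gives
\[
\bigl\langle C(b_1,\dots,b_{m-1}),C(b_1',\dots,b_{m-1}')\bigr\rangle=0
\]
for all $b_j,b_j'\in K$. Taking $b_j'=b_j$ yields $C=0$, a contradiction.
\end{proof}

\subsection{Completion of the recovery}

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
The subspace $K$ is free by Lemma~\ref{lem:charged} and
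Propositions~\ref{prop:quartic} and \ref{prop:quadratic}. Take $f=0$. The pair
$(\omega^0,w^0)$ vanishes in $\mho_0$, and it solves \eqref{eq:free} by
\eqref{eq:currents} and \eqref{eq:w}. Adding this pair commutes with the gauge
action. So we may undo the gauge transformations of Sections~\ref{sec:forward}
and \ref{sec:conn}, which proves the theorem.
\end{proof}

We use the following form of Holmgren's theorem \cite[Theorem 8.6.8]{Hor}. Let
$X_1\subset X_2$ be convex open sets, and suppose that every characteristic
hyperplane of a constant coefficient operator that meets $X_2$ also meets
$X_1$. Then a solution in $X_2$ that vanishes in $X_1$ is zero. In the
Minkowski setting this applies to $\Box+c$, $c\in\R$, with $X_1=\mho_0$ and
$X_2=\Do$, because a null hyperplane that meets $\Do$ meets the time axis
inside $\Do$.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Equivalent fields have equal data sets by definition. Assume that
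$\mathcal D_{(A,\Phi)}\subset\mathcal D_{(B,\Xi)}$. After the pointed gauge
transformations of Section~\ref{sec:forward}, the preceding proof gives
$(A,\Phi)=(B,\Xi)\cdot U+(\omega,w)$ in $\Do$, with $(\omega,w)=0$ in $\mho_0$.
As $\Do$ is simply connected, $U$ is single valued, and we may take $U=\id$ in
$\mho_0$.

The Cartesian components of $d\omega$ solve the wave equation. The components
of $w$ in an eigenbasis of $\cU''$ solve Klein--Gordon equations. By Holmgren's
theorem, $d\omega=0$ and $w=0$. Write $\omega=d\Lambda$, where $\Lambda$ is
$\z$-valued and vanishes in $\mho_0$, and replace $U$ by $U\exp\Lambda$. Then
$(A,\Phi)=(B,\Xi)\cdot U$ in $\Do$.

It remains to extend $U$ to $\D$. We have $dU=UA-BU$ and $U(0)=\id$, and $A$
and $B$ are smooth on $\R^{1+n}$. Solving this equation along straight lines
from the origin extends $U$ to a smooth map $\R^{1+n}\to G$. By continuity,
$U(p)=\id$ and $(A,\Phi)=(B,\Xi)\cdot U$ in $\D$.
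\end{proof}

\section{Recovery of spinor fields}\label{sec:spinor}

With the term \eqref{eq:dirac}, the Euler--Lagrange operator acquires the third
component
\[
\E_3(V,\Psi,\chi)=\mathbf i\sigma^\alpha D_\alpha\chi+Y(\Psi)\chi.
\]
The first two components, which we call bosonic, acquire terms quadratic in
$\chi$. In the Yang--Mills component the new term is
$\frac12\mathbb K(\chi,\chi)$, where $\mathbb K$ is the symmetric form given by
\[
\ip{\mathbb K^\alpha(\chi,\chi')}{X}
=\ip{\chi}{\mathbf i\sigma^\alpha\varrho_*(X)\chi'},\qquad X\in\g.
\]
All the new nonlinear terms are quadratic and contain no derivatives. We replace
$\cH$ by $\cH\oplus\cS$. As before we complexify the underlying real spaces, so
that $i$ and $\mathbf i$ are distinct. Write $\sigma(\xi)=\sigma^\alpha\xi_\alpha$.
For real $\xi$, its eigenvalues are $\xi_0\pm|\xi'|$, where now $\xi_0$ and
$\xi'$ are the time and space components of $\xi$.

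\begin{proof}[Proof of Theorem~\ref{thm:spinor}]
Equivalent solutions have the same data set. We assume that the data sets
agree.

\emph{Step 1: the source-to-solution map.} The operator $\mathbf i^{-1}\E_3$ has
the symbol $\sigma(\xi)$, which is symmetric and is positive for
$\xi_0>|\xi'|$. Appending it to \eqref{eq:first} gives a semilinear symmetric
hyperbolic system. The identity used in Proposition~\ref{prop:fwd}(iv) gains a
term linear in $\E_3$, which vanishes off $\supp f$. So the proofs of
Propositions~\ref{prop:fwd} and \ref{prop:sts} apply to triples.

\emph{Step 2: beams.} We add to $a$ a spinor amplitude
$c\sim\sum\lambda^{-k}c_k$. The right-hand side of \eqref{eq:rec} gains a term
linear in $c_{k-1}$, where $c_{-1}=0$. The spinor equations are
\begin{equation}\label{eq:recspin}
\sigma(\xi)c_0=0,\qquad
-i\sigma(\xi)c_{k+1}=\sigma^\alpha D_\alpha c_k
+\mathbf i^{-1}Y(\Psi)c_k+\mathcal Za_k,
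\end{equation}
where $\mathcal Z$ has order zero and depends on the background spinor. Near
the ray, split $\cS$ into the two eigenbundles $\cS_\pm$ of
$\sum_{j\ge1}\sigma^j\xi_j$. Modulo flat terms, $\sigma(\xi)$ is $2\xi_0\neq0$
on $\cS_+$ and zero on $\cS_-$. Also modulo flat terms, the Clifford relations
show that the compression of $\sigma^\alpha$ to $\cS_-$ is
$-\xi^\alpha/\xi_0$. So the $\cS_+$ component of \eqref{eq:recspin} defines the
$\cS_+$ part of $c_{k+1}$, and the $\cS_-$ component is a transport equation
along $\xi^\sharp$ for the $\cS_-$ part of $c_k$. We solve in the order
$a_0,c_0,a_1,c_1,\dots$, with the same values at the foot for both
backgrounds. The equation for $a_0$ is unchanged. This proves
Lemma~\ref{lem:beam}, with the stated leading values for the bosonic parts.

\emph{Step 3: the bosonic fields.} The operator $\E'''$ is unchanged. The
bosonic part of $\E''(v_k,v_l)$ has order one, with leading coefficient
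\eqref{eq:current} at $y$, and its spinor part has order zero. The same holds
for $\E''(v_0,v_j)$. Both $\ell(\zeta)$ and $\sigma(\zeta)$ are invertible for
$\zeta=\xi_k+\xi_l$. Hence \eqref{eq:vkl} can be solved with bosonic and spinor
amplitudes of order $-1$, and the leading bosonic coefficient is as before. The
spinor parts contribute to \eqref{eq:I} only at order $-1$, so
Proposition~\ref{prop:amp} still holds.

Since $\z=\{0\}$ and $\Do$ is simply connected, Proposition~\ref{prop:conn}
gives a gauge transformation $U$, equal to $\id$ on $\mho_0$, after which
$V^f=\tilde V^f$ for all $f\in\F$. The total currents
$\J_\rho(d_V\Psi,\Psi)+\frac12\mathbb K(\chi,\chi)$ then agree. In the proof of
Lemma~\ref{lem:charged}, the derivative of the second summand is $O(1)$. That
lemma therefore still holds, and $\W^G=\{0\}$ gives $\Psi^f=\tilde\Psi^f$.
Consequently
\begin{equation}\label{eq:spincurrent}
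\mathbb K(\chi^f,\chi^f)=\mathbb K(\tilde\chi^f,\tilde\chi^f),\qquad f\in\F.
\end{equation}

\emph{Step 4: the spinor.} Let $\eta=\chi^0-\tilde\chi^0$ and $y\in\Do$. Take
$f=0$ and a beam with $a_0=0$ along an incoming ray at $y$. By
\eqref{eq:recspin}, the transport equation for $c_0$ involves only $V$ and
$\Psi$. So $c_0(y)=\tilde c_0(y)$, and this value can be any vector in
$\Ker\sigma(\xi)$. Differentiate \eqref{eq:spincurrent} in the direction of the
source of the beam, as in Section~\ref{sec:charged}, and let
$\lambda\to\infty$. This gives $\mathbb K^0(c_0(y),\eta(y))=0$.

Thus, for each $X\in\g$, the vector $\mathbf i\varrho_*(X)\eta(y)$ is
orthogonal to $\Ker\sigma(\xi)$. It is therefore fixed by
$\sum_{j\ge1}\sigma^j\xi_j/\xi_0$. Use two transversal incoming rays. The
difference of the two corresponding operators is invertible by the Clifford
relations, so the vector is zero. Hence $\eta$ takes values in the fixed
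subspace $\cS^G$.

Subtracting the two Dirac equations gives
\[
\mathbf i\sigma^\alpha\p_\alpha\eta+Y(\Phi)\eta=0.
\]
The first term lies in $\cS^G$. The second is orthogonal to $\cS^G$. Indeed,
for $\eta_1,\eta_2\in\cS^G$, the linear form $b\mapsto\ip{\eta_1}{Y(b)\eta_2}$
on $\W$ is invariant, and so it is zero. It follows that
$\sigma^\alpha\p_\alpha\eta=0$, and hence $\Box\eta=0$. Since $\eta=0$ in
$\mho_0$, Holmgren's theorem gives $\eta=0$ in $\Do$. Finally, $U$ extends to a
pointed gauge transformation on $\D$ as in the proof of
Theorem~\ref{thm:flat}.
\end{proof}

\end{document}
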